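\documentclass{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ors}{{\mathbf{s}}}
\newcommand{\ort}{{\mathbf{t}}}
\newcommand{\oru}{{\mathbf{u}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\WW}{{\mathcal W}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Multiple Harmonic Sums:\\
Non-vanishing Modulo Almost All Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract.} A prime $p$ divides many of the multiple harmonic
sums $H(\ors;p-1)$. We show that it can only rarely divide all those
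of small weight. The primes dividing every sum of weight at most $W$
have upper density $O(W2^{-W/2})$, and the primes dividing all the
Bernoulli numbers $B_{p-3},B_{p-5},\dots,B_{p-K}$ have upper density
$O((\log K)/K)$. Thus the least odd $k\ge3$ with $p\nmid B_{p-k}$ is
bounded outside a set of primes of arbitrarily small density. The
proof rests on a spanning theorem valid for every prime. That theorem
also shows that some sum of weight at most $\lceil\log_2p\rceil$ is
always prime to $p$.

\section{Introduction}
An {\em index} is a finite sequence $\ors=(s_1,\dots,s_l)$ of positive
integers. Its length is $l(\ors)=l$ and its weight is
$|\ors|=s_1+\dots+s_l$. The multiple harmonic sums are the rational
numbers
\begin{equation}\label{equ:defH}
H(\ors;n)=\sum_{1\le k_1<\dots<k_l\le n}k_1^{-s_1}\cdots k_l^{-s_l},
\qquad n\ge0,
\end{equation}
with $H(\emptyset;n)=1$. Wolstenholme's congruence
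$H(1;p-1)\equiv0\pmod{p^2}$, for primes $p\ge5$, is the oldest of many
divisibility properties of the sums $H(\ors;p-1)$. These were studied
systematically by Zhao \cite{Zhao} and Hoffman \cite{Hoff}. In lengths
one and two, for $p>a+b$,
\begin{equation}\label{equ:length2}
H(a;p-1)\equiv0,\qquad
H(a,b;p-1)\equiv\frac{(-1)^b}{a+b}\binom{a+b}{a}B_{p-a-b}\pmod p,
\end{equation}
where $B_n$ is the $n$th Bernoulli number (\cite[Thm.~3.1]{Zhao},
\cite[Thm.~6.1]{Hoff}). Zhao found several infinite families of indices
whose sums vanish modulo all large primes. He asked whether there are
others, and whether certain remaining sums are non-zero for a set of
primes of density one. This paper is concerned with non-vanishing.

\subsection{Sums that are not divisible by $p$}
For a prime $p$ put
\[
\omega_p=\min\{|\ors|:\ \ors\ne\emptyset,\ H(\ors;p-1)\not\equiv0\pmod p\}.
\]
For $p\ge5$ we follow Seki \cite{Seki} and write $\eth_p$ for the least
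odd $k\ge3$ with $p\nmid B_{p-k}$. Since $B_2=1/6$ we have
$\eth_p\le p-2$, and \eqref{equ:length2} gives $\omega_p\le\eth_p$.
Both numbers are expected to be bounded. For $\eth_p$ this is
Problem~4 of \cite{Seki}, where the estimate $\eth_p\le(p-3)/2$,
$p\ge11$, is deduced from Carlitz's bound for the relative class number
of the $p$th cyclotomic field.

Until recently it had not even been excluded that
$\omega_p\to\infty$, that is, that all the finite multiple zeta values
of Kaneko and Zagier \cite{KZ} of positive weight are zero. Matsusaka
\cite{Mat} excluded this by proving that $\eth_p\le5$ for infinitely
many $p$. Bachmann \cite{Bach} then obtained $\eth_p=3$ infinitely
often, and in \cite{Quarter} the primes with $\eth_p=3$ are shown to
have lower density greater than $0.294$. These results leave open the
possibility that $\omega_p$ and $\eth_p$ tend to infinity along most
primes. We shall prove that this cannot happen along any set of primes
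of positive upper density.

\subsection{Almost all primes}
The upper density of a set $S$ of primes is
$\limsup_{x\to\infty}\#\{p\in S:p\le x\}/\pi(x)$. Implied constants are
absolute unless a subscript indicates otherwise. Our main results are
the next two theorems.

\begin{thm}\label{thm:bern}
Let $K\ge3$ be an integer. The set of primes $p\ge5$ with $\eth_p>K$ has
upper density $O((\log K)/K)$. Moreover, for all $x\ge2$,
\[
\#\{5\le p\le x:\ \eth_p>K\}\ll\Big(\frac{\log K}{K}\Big)^{1/2}\pi(x).
\]
\end{thm}

Hence Seki's problem has a positive answer outside a set of primes of
arbitrarily small density. Equivalently, if $f(p)\to\infty$, however
slowly, then $\eth_p\le f(p)$ for a set of primes of density one. The
corresponding question for $B_2,B_4,\dots$ is treated in
\cite{Partial} by bounding the numerators of these numbers. Such a
bound gives nothing here, because the subscript $p-k$ moves with $p$.

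When all lengths are allowed the decay is exponential.

\begin{thm}\label{thm:weight}
Let $W\ge2$ be an integer. The set of primes with $\omega_p>W$ has upper
density $O(W2^{-W/2})$. Moreover, for all $x\ge2$,
\[
\#\{p\le x:\ \omega_p>W\}\ll W^{1/2}2^{-W/4}\pi(x).
\]
In particular $\omega_p$ is bounded on average, and
$\sum_{p\le x}A^{\omega_p}\ll_A\pi(x)$ for $1\le A<2^{1/4}$.
\end{thm}

Both are cases of Thm.~\ref{thm:general}, in which the length and the
weight are bounded independently.

\subsection{Every prime}
On the way we prove the following statement, which has no exceptional
primes (see Thm.~\ref{thm:single} and Thm.~\ref{thm:allweights}).

\begin{thm}\label{thm:every}
Let $p$ be a prime and let $w_1,\dots,w_l$ be positive integers with
\[
(w_1+1)\cdots(w_l+1)\ge p.
\]
Then $p\nmid H(\ors;p-1)$ for some non-empty index $\ors$ of length at
most $l$ and weight at most $w_1+\dots+w_l$. In particular
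$\omega_p\le\lceil\log_2p\rceil$. Furthermore, every weight
$W\ge2\lceil\log_2p\rceil^2$ contains an index $\ors$ with
$p\nmid H(\ors;p-1)$.
\end{thm}

Our method starts from Matsusaka's \cite{Mat}. He constructs a rational
matrix whose reduction modulo $p$ has rank at most $p$ whenever $p$
divides all sums of small weight. The matrix of
section~\ref{sec:matrix}, the moment formula of Lemma~\ref{lem:moment}
and the scaling argument of Lemma~\ref{lem:scale} are his, extended to
arbitrary length and weight. He works with indices of weights at most
$3$ and $4$, and his proof that the matrix is non-singular begins with
the computation of a $64\times64$ determinant. The idea of using one of
the exceptional primes to certify that a determinant is non-zero is
taken from Bachmann \cite{Bach}.

To make the exceptional density tend to zero one needs a lower bound for
the rank that is valid for all lengths and weights. This is supplied by
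our main new tool, the spanning theorem of section~\ref{sec:single}. Its
proof uses operators of Rodrigues type. Such operators and their
compositions occur in the Pad\'e approximation of multiple
polylogarithms by Sorokin \cite{Sor} and Kawashima \cite{Kaw}, and the
partial fractions in the proof go back to Nikishin \cite{Nik}. Here we
have to control the length, the weight and the $p$-integrality of the
coefficients at the same time.

\section{Multiple harmonic sums modulo one prime}\label{sec:single}
In this section $p$ is a fixed prime and $\OO=\Z_{(p)}$ is the ring of
$p$-integral rational numbers. Throughout the paper $I(l,w)$ denotes the
set of indices of length at most $l$ and weight at most $w$, the empty
index included.

\subsection{Multiple polylogarithms}
For $\ors\ne\emptyset$ and $n\ge1$ set
$a_\ors(n)=H(\ors;n)-H(\ors;n-1)$, and put
\[
\Li_\ors(x)=\sum_{n\ge1}a_\ors(n)x^n\in\Q[[x]],\qquad \Li_\emptyset(x)=1.
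\]
The coefficients of $1,x,\dots,x^{p-1}$ lie in $\OO$, and
\begin{equation}\label{equ:genH}
\sum_{n\ge0}H(\ors;n)x^n=\frac{\Li_\ors(x)}{1-x}.
\end{equation}
For $\ors\neq\emptyset$ let $\ors^-$ be obtained by lowering the last
entry of $\ors$ by one, and deleting that entry if it becomes zero. We
call $\ors^-,(\ors^-)^-,\dots,\emptyset$ the {\em predecessors} of
$\ors$. The set $I(l,w)$ contains the predecessors of its elements. With
\[
\theta=x\frac{d}{dx},\qquad z=\frac{x}{1-x}
\]
we have
\begin{equation}\label{equ:theta}
\theta z=z+z^2,\qquad
\theta\Li_\ors=
\begin{cases}
\Li_{\ors^-}&\text{if the last entry of $\ors$ is at least $2$},\\
z\Li_{\ors^-}&\text{if the last entry of $\ors$ is $1$}.
\end{cases}
\end{equation}

We shall also use the stuffle product. Splitting the range of summation
according to the relative order of the variables gives
\begin{equation}\label{equ:stuffle}
H(\ors;n)H(\ort;n)=\sum_{\oru\in\ors*\ort}H(\oru;n).
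\end{equation}
Here $\ors*\ort$ is a multiset, independent of $n$, of at most
$3^{l(\ors)+l(\ort)}$ indices. Each of them has weight $|\ors|+|\ort|$
and length at most $l(\ors)+l(\ort)$.

\subsection{An operator of Rodrigues type}
Let $M(m;l,w)\subset\Q[[x]]$ be the $\OO$-module generated by the series
\[
x^j\Li_\ors(x),\qquad 0\le j<m,\quad \ors\in I(l,w).
\]
The next lemma lets us divide $m$ by $v+1$ at the cost of one unit of
length and $v$ units of weight.

\begin{lem}\label{lem:rodrigues}
Let $m,v$ be positive integers with $mv<p$, and let $l,w\ge0$. Put
\[
\Theta(T)=\prod_{j=0}^{m-1}(T-j)^v,\qquad L=(1-x)^{mv}\,\Theta(\theta).
\]
If $F\in M(m(v+1);l,w)$ is divisible by $x^m$, then $F=LY$ for some
$Y\in M(m;l+1,w+v)$.
\end{lem}

\begin{proof}
Let $N$ be the $\OO$-module of all series $LY+P$, where
$Y\in M(m;l+1,w+v)$ and $P\in\OO[x]$ has degree less than $m$. We claim
that
\begin{equation}\label{equ:claim}
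x^e\Li_\ors\in N\qquad\text{for }0\le e<m(v+1),\quad \ors\in I(l,w).
\end{equation}
This gives $F=LY+P$. Since $\Theta(\theta)$ kills $1,x,\dots,x^{m-1}$,
the series $LY$ is divisible by $x^m$. Hence $P=0$, and the lemma
follows.

We prove \eqref{equ:claim} by induction on $|\ors|$. For $0\le j<m$
write $\Theta(T+j)=T^vQ_j(T)$. Then $Q_j\in\Z[T]$ has degree $(m-1)v$,
the number $Q_j(0)$ is a unit of $\OO$, and
$\Theta(\theta)\,x^j=x^j\,Q_j(\theta)\theta^v$ as operators.

{\em The exponents $m\le e<m(v+1)$.} For $1\le i\le v$ let $(\ors,i)$ be
the index $\ors$ followed by $i$. By \eqref{equ:theta} we have
$\theta^i\Li_{(\ors,i)}=z\Li_\ors$, so
\begin{equation}\label{equ:first}
L\big(x^j\Li_{(\ors,i)}\big)
=(1-x)^{mv}x^j\,Q_j(\theta)\theta^{v-i}\big(z\Li_\ors\big).
\end{equation}
The operator $Q_j(\theta)\theta^{v-i}$ has order at most $mv-1$. By
\eqref{equ:theta} it takes $z\Li_\ors$ to
$\big(Q_j(\theta)\theta^{v-i}z\big)\Li_\ors$ plus a sum of terms
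$c(z)\Li_\ort$, where $\ort$ is a predecessor of $\ors$ and $c\in\Z[z]$
has degree at most $mv$. For such $c$ the product $(1-x)^{mv}x^jc(z)$ is
a polynomial in $\Z[x]$ of degree less than $m(v+1)$. By induction these
terms contribute an element of $N$ to \eqref{equ:first}. (There are no
such terms when $\ors=\emptyset$.) Therefore $A_{j,i}\Li_\ors\in N$,
where
\[
A_{j,i}=(1-x)^{mv}x^j\,Q_j(\theta)\theta^{v-i}z
=(1-x)^{mv}\sum_{n\ge m}\frac{\Theta(n)}{(n-j)^i}\,x^n .
\]
In the last step we used that $\Theta(n)=0$ for $j<n<m$.

The $mv$ polynomials $\Theta(T)/(T-j)^i$ are linearly independent modulo
$p$, by the uniqueness of partial fractions. So they form a basis of the
polynomials of degree less than $mv$ over $\OO$. For $m\le e<m(v+1)$ we
have
\[
\frac{x^e}{(1-x)^{mv}}=\sum_{n\ge m}\binom{n-e+mv-1}{mv-1}x^n,
\]
since the binomial coefficient vanishes for $m\le n<e$. This coefficient
is a polynomial in $n$ of degree $mv-1$, and it has coefficients in
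$\OO$ because $mv<p$. Hence $x^e$ is an $\OO$-linear combination of the
$A_{j,i}$, and $x^e\Li_\ors\in N$.

{\em The exponents $0\le e<m$.} For $\ors=\emptyset$ the claim holds by
the definition of $N$. Otherwise let $\ors'$ be obtained by adding $v$
to the last entry of $\ors$. Then $\theta^v\Li_{\ors'}=\Li_\ors$, and
\[
L\big(x^e\Li_{\ors'}\big)=(1-x)^{mv}x^eQ_e(\theta)\Li_\ors .
\]
As before, the terms that involve predecessors of $\ors$ lie in $N$. The
remaining term is $Q_e(0)(1-x)^{mv}x^e\Li_\ors$. Thus
$(1-x)^{mv}x^e\Li_\ors\in N$, and descending induction on $e$ gives
$x^e\Li_\ors\in N$.
\end{proof}

\subsection{The spanning theorem}

\begin{thm}\label{thm:span}
Let $l\ge0$ and let $m,w_1,\dots,w_l$ be positive integers such that
\[
m\,(w_1+1)\cdots(w_l+1)\ge p.
\]
Put $w=w_1+\dots+w_l$.
\begin{enumerate}
\item[(i)] Every series in $\OO[[x]]$ is congruent modulo $x^p$ to an
element of $M(m;l,w)$.
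\item[(ii)] If $m\le p$, every function $\{0,1,\dots,p-1\}\to\OO$ is an
$\OO$-linear combination of the functions
\[
n\longmapsto\binom nj H(\ors;n),\qquad 0\le j<m,\quad\ors\in I(l,w).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(i) We use induction on $l$. The statement is clear when $m\ge p$, which
includes the case $l=0$. Suppose $m<p$ and put
\[
v=\min\big(w_1,\lfloor(p-1)/m\rfloor\big).
\]
Then $v\ge1$ and $mv<p$. Either $v=w_1$ or $m(v+1)\ge p$, so in both
cases the induction hypothesis applies to $m(v+1)$ and $w_2,\dots,w_l$.

Let $G\in\OO[[x]]$ and let $L$ be as in Lemma~\ref{lem:rodrigues}. Choose
$F\in M(m(v+1);l-1,w-w_1)$ with $F\equiv LG\pmod{x^p}$. Then $x^m$
divides $F$, so $F=LY$ for some $Y\in M(m;l,w)$. It follows that
$\Theta(\theta)(G-Y)\equiv0\pmod{x^p}$. Since $\Theta(n)\ne0$ for
$n\ge m$, the series $G-Y$ is congruent modulo $x^p$ to a polynomial of
degree less than $m$. This polynomial has coefficients in $\OO$ and so
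belongs to $M(m;l,w)$.

(ii) Put $y=1/(1-x)=1+z$, so that $\theta y=y^2-y$. By \eqref{equ:genH}
the sequence $n^jH(\ors;n)$ has generating series $\theta^j(y\Li_\ors)$.
By \eqref{equ:theta} this equals $j!\,y^{j+1}\Li_\ors$ plus an integral
combination of the series $y^i\Li_\ors$ with $1\le i\le j$ and
$y^i\Li_\ort$ with $1\le i\le j+1$, where $\ort$ runs over the
predecessors of $\ors$. For $j<m\le p$ the number $j!$ is a unit. Hence
the series $\theta^j(y\Li_\ors)$ with $j<m$, $\ors\in I(l,w)$ generate
the same $\OO$-module as the series $y^i\Li_\ors$ with $1\le i\le m$,
$\ors\in I(l,w)$. That module is $(1-x)^{-m}M(m;l,w)$, and by (i) it
maps onto $\OO[[x]]/(x^p)$. Finally, the polynomials $n^j$ and the
polynomials $\binom nj$, for $j<m$, generate the same $\OO$-module.
\end{proof}

\begin{thm}\label{thm:single}
If $(w_1+1)\cdots(w_l+1)\ge p$ and $w=w_1+\dots+w_l$, then
$p\nmid H(\ors;p-1)$ for some non-empty $\ors\in I(l,w)$. In particular
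$\omega_p\le\lceil\log_2p\rceil$.
\end{thm}

\begin{proof}
By Thm.~\ref{thm:span}(ii) with $m=1$ there are $c_\ors\in\OO$ such that
$\sum_{\ors\in I(l,w)}c_\ors H(\ors;n)$ equals $0$ at $n=0$ and $1$ at
$n=p-1$. The first condition says that $c_\emptyset=0$. The second then
shows that the sums with $\ors\ne\emptyset$ cannot all lie in $p\OO$.
For the last statement take every $w_i=1$.
\end{proof}

\begin{rem}
For $l=1$ the theorem is best possible, since $p$ divides $H(k;p-1)$ for
$1\le k<p-1$. We also have $\omega_p=\lceil\log_2p\rceil$ for
$p=2,3,5,7$. For a fixed length bound $l$, the choice
$w_i=\lceil p^{1/l}\rceil-1$ gives a non-vanishing sum of weight less
than $l\,p^{1/l}$.
\end{rem}

\subsection{Non-vanishing in all large weights}
This subsection is not needed in section~\ref{sec:many}. Let $\WW$ be
the set of positive integers that occur as the weight of an index $\ors$
with $p\nmid H(\ors;p-1)$. By \eqref{equ:stuffle} it is closed under
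addition.

\begin{thm}\label{thm:allweights}
Let $J=\lceil\log_2p\rceil$. Then $\WW$ contains every positive integer
$W\ge2J(\omega_p-1)$, and hence every $W\ge2J^2$.
\end{thm}

\begin{proof}
Since $\omega_2=1$ we may assume that $p$ is odd. Let $g$ be the
greatest common divisor of the non-empty set $\WW\cap[1,2J]$. We first
show that $g=1$.

Let $V$ be the space of functions $\{1,\dots,p-1\}\to\F_p$. Taking
differences in Thm.~\ref{thm:span}(ii), with $m=1$, we see that the
$a_\ors$ with $1\le|\ors|\le J$ span $V$. The bilinear form
\[
\langle f,h\rangle=\sum_{n=1}^{p-1}n\,f(n)\,h(p-n)
\]
is non-degenerate on $V$. For $\ors=(s_1,\dots,s_l)$ and
$\ort=(t_1,\dots,t_r)$, the substitution $k\mapsto p-k$ in the sum
defining $a_\ort$ gives
\begin{equation}\label{equ:pairing}
\langle a_\ors,a_\ort\rangle
=(-1)^{|\ort|}H(s_1,\dots,s_{l-1},\,s_l+t_r-1,\,t_{r-1},\dots,t_1;\,p-1).
\end{equation}
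The index on the right has weight $|\ors|+|\ort|-1$.

For $c\in\Z/g\Z$ let $V_c$ be spanned by the $a_\ors$ with
$1\le|\ors|\le J+1$ and $|\ors|\equiv c\pmod g$. Let $V'_c\subseteq V_c$
be spanned by those with $|\ors|\le J$. By \eqref{equ:pairing}, if
$1\le|\ort|\le J$ then
\begin{equation}\label{equ:orth}
\langle V_c,a_\ort\rangle=0\qquad\text{unless }c+|\ort|\equiv1\pmod g.
\end{equation}
Suppose $\sum_cf_c=0$ with $f_c\in V_c$. For each such $\ort$ the
numbers $\langle f_c,a_\ort\rangle$ have sum zero and at most one of
them is non-zero, so all of them vanish. Thus every $f_c$ is zero, and
the sum of the $V_c$ is direct. Since the $V'_c$ already span $V$, we
conclude that $V_c=V_c'$.

Consider the two linear operators on $V$ that send $f$ to
$n\mapsto f(n)/n$ and to $n\mapsto\frac1n\sum_{k<n}f(k)$. Applied to
$a_\ors$, the first raises the last entry of $\ors$ and the second
appends an entry $1$. Both therefore map $V_c=V'_c$ into $V_{c+1}$.
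Starting from $a_{(1)}$ we get $a_\ors\in V_{|\ors|}$ for {\em every}
non-empty $\ors$. As $H(\ors;p-1)=-\langle a_\ors,a_{(1)}\rangle$ in
$\F_p$, relation \eqref{equ:orth} shows that $g$ divides every element
of $\WW$. But
\[
H(p-1;p-1)\equiv-1,\qquad
H(p-1,1;p-1)\equiv\sum_{n=1}^{p-1}\frac{n-1}{n}\equiv-1\pmod p,
\]
so $\WW$ contains $p-1$ and $p$. Hence $g=1$.

The elements of $\WW\cap[1,2J]$ thus generate $\Z/\omega_p\Z$, and every
residue class contains a sum of at most $\omega_p-1$ of them. Such a sum
is at most $2J(\omega_p-1)$. Adding multiples of $\omega_p$ completes
the proof.
\end{proof}

\section{Multiple harmonic sums modulo many primes}\label{sec:many}
Fix $l\ge1$ and positive integers $w_1,\dots,w_l$, and put
\[
w=w_1+\dots+w_l,\qquad R=(w_1+1)\cdots(w_l+1),\qquad \kappa=l+\log w\ge1 .
\]
Let $E$ be the set of primes $p$ that divide $H(\ors;p-1)$ for every
non-empty $\ors\in I(2l,2w)$. Applying Thm.~\ref{thm:single} to the list
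$w_1,\dots,w_l,w_1,\dots,w_l$ we find that
\begin{equation}\label{equ:large}
p>R^2\qquad\text{for all }p\in E.
\end{equation}
The goal of this section is the following theorem.

\begin{thm}\label{thm:general}
The set $E$ has upper density $O(\kappa/R)$. Moreover, for all $x\ge2$,
\[
\#\{p\in E:\ p\le x\}\ll(\kappa/R)^{1/2}\,\pi(x).
\]
\end{thm}

Both statements are trivial if $R\le4$ or $\kappa\ge R$. Until the end
of section~\ref{sec:density} we assume that $R\ge5$ and $\kappa<R$.

\subsection{Moments of multiple harmonic sums}
Hoffman's dual $\ors^*$ of a non-empty index $\ors$ can be defined
recursively. We have $(1)^*=(1)$. Raising the last entry of $\ors$
appends an entry $1$ to $\ors^*$, and appending an entry $1$ to $\ors$
raises the last entry of $\ors^*$. Thus
\begin{equation}\label{equ:dual}
|\ors^*|=|\ors|,\qquad |\ors^*|-l(\ors^*)=l(\ors)-1 .
\end{equation}
For $k\ge0$ define rational numbers, independent of any prime, by
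\[
\Lambda_\ors(k)=(-1)^{k+|\ors|-1}a_{\ors^*}(k+1)\quad(\ors\ne\emptyset),
\qquad\Lambda_\emptyset(k)=0.
\]
The next lemma appears in \cite[\S2]{Mat} for weights up to $7$, where it
is derived from the functional equations of Sakugawa and Seki
\cite{SS}. We give a direct proof, which also keeps track of the length.

\begin{lem}\label{lem:moment}
Let $p\in E$, $\ors\in I(2l,2w)$ and $0\le k\le p-2$. Then
\[
\sum_{n=0}^{p-1}\binom nkH(\ors;n)\equiv\Lambda_\ors(k)\pmod p.
\]
\end{lem}

\begin{proof}
For $\ors=\emptyset$ the left side is $\binom p{k+1}\equiv0$. For
non-empty $\ors\in I(2l,2w)$ put
\[
\varphi_\ors(u)=\sum_{n=1}^{p-1}a_\ors(n)(1-u)^n\in\F_p[u].
\]
Since $H(\ors;p-1)\equiv0$, partial summation gives
\begin{equation}\label{equ:phi}
\varphi_\ors(u)=u\sum_{n=0}^{p-1}H(\ors;n)(1-u)^n .
\end{equation}
We claim that
\begin{equation}\label{equ:functional}
\varphi_\ors(u)\equiv(-1)^{|\ors|-1}\Li_{\ors^*}(u)\pmod{u^p},
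\end{equation}
where the right side is truncated and then reduced modulo $p$. Both
sides vanish at $u=0$, so it suffices to compare their derivatives
modulo $u^{p-1}$. For $\ors=(1)$ we have
\[
\varphi_\ors'(u)=-\sum_{n=0}^{p-2}(1-u)^n=(1-u)^{p-1}-u^{p-1}
=1+u+\dots+u^{p-2},
\]
as required. Let $|\ors|\ge2$. If the last entry of $\ors$ is at least
$2$, then $na_\ors(n)=a_{\ors^-}(n)$, and so
$\varphi_\ors'=-\varphi_{\ors^-}/(1-u)$. If the last entry is $1$, then
$na_\ors(n)=H(\ors^-;n-1)$. Using $H(\ors^-;p-1)\equiv0$ and
\eqref{equ:phi} for $\ors^-$, we get
$\varphi_\ors'=-\varphi_{\ors^-}/u$. By \eqref{equ:theta}, the derivative
of $\Li_{\ors^*}(u)$ is $\Li_{(\ors^-)^*}(u)/(1-u)$ in the first case
and $\Li_{(\ors^-)^*}(u)/u$ in the second. This proves
\eqref{equ:functional} by induction on the weight. The lemma follows on
comparing the coefficients of $u^{k+1}$ in \eqref{equ:phi} and
\eqref{equ:functional}.
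\end{proof}

For Thm.~\ref{thm:bern} it is essential that the weight enters the
following estimate only through its logarithm. A saving of the same kind
is used by Fischler \cite{Fis}.

\begin{lem}\label{lem:denom}
For each $m\ge1$ there is a positive integer $D_m$, with no prime factor
larger than $2m$ and with $\log D_m\ll\kappa m$, such that
\[
D_m\Lambda_\ors(k)\in\Z,\qquad|\Lambda_\ors(k)|\le1
\qquad\text{for all }\ors\in I(2l,2w),\ 0\le k<2m.
\]
\end{lem}

\begin{proof}
We may assume $\ors\neq\emptyset$. Write $\ors^*=(t_1,\dots,t_r)$, so
that $r\le2w$. Then
\[
|\Lambda_\ors(k)|=\sum_{1\le k_1<\dots<k_r=k+1}k_1^{-t_1}\cdots k_r^{-t_r}
\le\frac1{k+1}\prod_{i=1}^{k}\Big(1+\frac1i\Big)=1 .
\]
Let $d(X)$ be the least common multiple of the positive integers up to
$X$, with $d(X)=1$ for $X<1$. By \eqref{equ:dual} we have
$\sum_i(t_i-1)<2l$, so $\prod_ik_i^{t_i-1}$ divides $d(2m)^{2l}$. The
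$k_i$ are distinct and at most $2m$. Hence a prime power $P>1$ divides
at most $\min(2w,\lfloor2m/P\rfloor)$ of them, and this is the number of
positive integers $i\le2w$ with $P\le2m/i$. Consequently $k_1\cdots k_r$
divides $\prod_{i=1}^{2w}d(2m/i)$. We may therefore take
\[
D_m=d(2m)^{2l}\prod_{i=1}^{2w}d(2m/i).
\]
Chebyshev's bound $\log d(X)\ll X$ gives $\log D_m\ll m(l+\log w)$.
\end{proof}

\subsection{A rational matrix}\label{sec:matrix}
Let $C_{ij}^k$ be the coefficient of $X^iY^j$ in $(X+Y+XY)^k$. Then
$0\le C^k_{ij}\le3^k$, and $C^k_{ij}=0$ for $k>i+j$. Expanding
$(1+X)^n(1+Y)^n=(1+X+Y+XY)^n$ gives
\begin{equation}\label{equ:binom}
\binom ni\binom nj=\sum_{k=0}^{i+j}C_{ij}^k\binom nk .
\end{equation}
For $m\ge1$ let $\Gamma_m$ be the rational square matrix whose rows and
columns are labelled by the pairs $(i,\ors)$ with $0\le i<m$,
$\ors\in I(l,w)$, and whose entries are
\begin{equation}\label{equ:matrix}
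\Gamma_m\big((i,\ors),(j,\ort)\big)
=\sum_{k=0}^{i+j}C_{ij}^k\sum_{\oru\in\ors*\ort}\Lambda_\oru(k).
\end{equation}
For a prime $p$ let $A_{m,p}$ be the matrix over $\F_p$ with the same
rows, with columns labelled by $n=0,\dots,p-1$, and with entries
$\binom niH(\ors;n)$. From \eqref{equ:stuffle}, \eqref{equ:binom} and
Lemma~\ref{lem:moment} we obtain
\begin{equation}\label{equ:gram}
\Gamma_m\equiv A_{m,p}A_{m,p}^{\mathsf T}\pmod p
\qquad\text{for all }p\in E\text{ with }p>2m.
\end{equation}
We use this congruence in two ways. It bounds the rank from above for
every such $p$, and together with the spanning theorem it bounds the
rank from below.

\begin{lem}\label{lem:sieve}
If $1\le r\le\rank_\Q\Gamma_m$, then
\[
\sum_{\substack{p\in E\\2m<p<r}}(r-p)\log p\ll r\,(\kappa m+\log r).
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:denom}, the matrix $D_m\Gamma_m$ has integer entries of
absolute value at most $9^{m+l}D_m$. Choose an $r\times r$ submatrix with
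determinant $\Delta\ne0$. Then $|\Delta|\le r!\,(9^{m+l}D_m)^r$, so
$\log|\Delta|\ll r(\kappa m+\log r)$. Let $p$ be a prime in the sum.
Since $A_{m,p}$ has $p$ columns, the submatrix has rank at most $p$
modulo $p$, by \eqref{equ:gram}. At least $r-p$ of its elementary
divisors are then multiples of $p$, so $p^{r-p}$ divides $\Delta$.
\end{proof}

\begin{lem}\label{lem:rank}
Let $q\in E$ and $m=\lceil q/R\rceil$. Then $\sqrt q<m\le2q/R$ and
$\rank_\Q\Gamma_m\ge q$.
\end{lem}

\begin{proof}
The bounds for $m$ follow from \eqref{equ:large}. As $R\ge5$ they give
$q>2m$, so \eqref{equ:gram} holds for the prime $q$. Since $mR\ge q$,
Thm.~\ref{thm:span}(ii) shows that the rows of $A_{m,q}$ span $\F_q^q$.
Thus, acting on column vectors, $A_{m,q}^{\mathsf T}$ maps onto $\F_q^q$
and $A_{m,q}$ is injective on $\F_q^q$. Their product has rank $q$. So
$\Gamma_m$ has a minor of order $q$ that is non-zero modulo $q$.
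\end{proof}

\subsection{The uniform bound}
We prove the second statement of Thm.~\ref{thm:general}. We may assume
that $E$ contains a prime up to $x$. Let $q$ be the largest one and let
$m=\lceil q/R\rceil$. Apply Lemma~\ref{lem:sieve} with $r=q$, as
Lemma~\ref{lem:rank} permits. Because $m>\sqrt q$, we have $\log q<m$,
and $\log p>\frac12\log q$ for all $p>2m$. Therefore
\begin{equation}\label{equ:weighted}
\sum_{\substack{p\in E\\2m<p\le q}}(q-p)\ll\frac{\kappa\,q^2}{R\log q}.
\end{equation}
Put $\varepsilon=(\kappa/R)^{1/2}<1$. By \eqref{equ:large} we have
$\varepsilon q>q^{3/4}$. We divide the primes of $E$ up to $q$ into
three classes.
\begin{enumerate}
\item The number with $p\le2m$ is
$\ll m/\log m\ll q/(R\log q)$.
\item The number with $2m<p\le q-\varepsilon q$ is
$\ll\varepsilon q/\log q$, by \eqref{equ:weighted}.
\item The number with $q-\varepsilon q<p\le q$ is
$\ll\varepsilon q/\log q$. This follows from the Brun--Titchmarsh
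inequality, by which an interval of length $y\ge2$ contains
$O(y/\log y)$ primes \cite[Thm.~2]{MV}.
\end{enumerate}
Since $1/R\le\varepsilon$, the total is
$\ll\varepsilon q/\log q\ll\varepsilon\,\pi(x)$. \qed

\subsection{The density}\label{sec:density}
The square root above comes from the primes close to $q$. For the
density we can avoid it by producing matrices of large rank at every
scale. The argument is that of \cite[\S3]{Mat}, where powers of $17$ are
used.

\begin{lem}\label{lem:scale}
Fix $m\ge1$. For every sufficiently large prime $\rho$ we have
\[
\rank_\Q\Gamma_{\rho m}\ge\rho\,\rank_\Q\Gamma_m .
\]
\end{lem}

\begin{proof}
Take $\rho>2m$ so large that $\Gamma_m$ has the same rank modulo $\rho$
as over $\Q$. Let $\Gamma'$ be obtained from $\Gamma_{\rho m}$ by
multiplying the row $(i,\ors)$ by $\rho^{|\ors|}$ and the column
$(j,\ort)$ by $\rho^{|\ort|}$. This replaces $\Lambda_\oru(k)$ in
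\eqref{equ:matrix} by $\rho^{|\oru|}\Lambda_\oru(k)$, and there
$k+1<2\rho m<\rho^2$. If $\oru^*=(t_1,\dots,t_r)$, then
\[
\rho^{|\oru|}\Lambda_\oru(k)=(-1)^{k+|\oru|-1}
\sum_{1\le k_1<\dots<k_r=k+1}\ \prod_{h=1}^r\Big(\frac{\rho}{k_h}\Big)^{t_h}.
\]
Every term is $\rho$-integral, and it vanishes modulo $\rho$ unless
$\rho$ divides all the $k_h$. As $\rho$ is odd, we get
\[
\rho^{|\oru|}\Lambda_\oru(k)\equiv
\begin{cases}
\Lambda_\oru(k')&\text{if }k=\rho k'+\rho-1,\\
0&\text{if }\rho\nmid k+1
\end{cases}
\pmod\rho .
\]
This also holds for $\oru=\emptyset$. Next,
\[
(X+Y+XY)^{\rho k'+\rho-1}\equiv
(X^\rho+Y^\rho+X^\rho Y^\rho)^{k'}(X+Y+XY)^{\rho-1}\pmod\rho,
\]
and the last factor has degree less than $\rho$ in each variable. Hence,
for $0\le\alpha,\beta<\rho$,
\[
C^{\rho k'+\rho-1}_{\rho i'+\alpha,\,\rho j'+\beta}
\equiv C^{k'}_{i'j'}\,C^{\rho-1}_{\alpha\beta}\pmod\rho .
\]
So modulo $\rho$ the matrix $\Gamma'$ is the Kronecker product of
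$\Gamma_m$ and the $\rho\times\rho$ matrix
$(C^{\rho-1}_{\alpha\beta})$. The latter is invertible modulo $\rho$,
because $C^{\rho-1}_{\alpha\beta}$ is zero for $\alpha+\beta<\rho-1$ and
equals $\binom{\rho-1}{\alpha}$ for $\alpha+\beta=\rho-1$. The lemma
follows.
\end{proof}

We can now prove the first statement of Thm.~\ref{thm:general}. We may
assume that $E$ is not empty. Fix $q\in E$ and put $m=\lceil q/R\rceil$.
For large $x$, Bertrand's postulate provides a prime $\rho$ with
$2x\le\rho q\le4x$. By Lemma~\ref{lem:rank} and Lemma~\ref{lem:scale},
\[
\rank_\Q\Gamma_{\rho m}\ge\rho q,\qquad\rho m\le8x/R .
\]
Apply Lemma~\ref{lem:sieve} to $\Gamma_{\rho m}$ with $r=\rho q$. For
$p\le x$ we have $r-p\ge x\ge r/4$, so
\[
\sum_{\substack{p\in E\\2\rho m<p\le x}}\log p\ll\frac{\kappa x}{R}+\log x .
\]
By Chebyshev's bound the primes up to $2\rho m$ add $O(x/R)$ to this
sum. Treating the primes up to $\sqrt x$ trivially, we obtain
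\[
\#\{p\in E:\ p\le x\}\ll\frac{\kappa}{R}\cdot\frac{x}{\log x}+\sqrt x
\]
for all sufficiently large $x$. The implied constant is absolute. This
completes the proof of Thm.~\ref{thm:general}. \qed

\subsection{The least weight and Bernoulli numbers}

\begin{proof}[Proof of Thm.~\ref{thm:weight}]
Take $l=\lfloor W/2\rfloor$ and $w_1=\dots=w_l=1$. Then
$R\gg2^{W/2}$ and $\kappa\ll W$, and every prime with $\omega_p>W$ lies
in $E$. The two bounds follow from Thm.~\ref{thm:general}. Summing the
uniform bound over $W$ gives the estimate for $\sum_{p\le x}A^{\omega_p}$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:bern}]
Take $l=1$ and $w_1=\lfloor K/2\rfloor$, so that $R>K/2$ and
$\kappa\ll\log K$. Suppose $\eth_p>K$. Since $\eth_p\le p-2$ we have
$p\ge K+3$. For even $k$ with $2\le k\le K$ the number $p-k$ is odd and
at least $3$, so $B_{p-k}=0$. For odd $k$ with $3\le k\le K$ we have
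$p\mid B_{p-k}$ by assumption. By \eqref{equ:length2}, the prime $p$
divides all sums of length one or two and of weight at most $K$. Hence
$p\in E$, and Thm.~\ref{thm:general} applies.
\end{proof}

As the exceptional density can be made arbitrarily small, non-vanishing
persists on any set of primes of positive density, for instance on any
reduced residue class or Chebotarev class.

\begin{cor}
Let $S$ be a set of primes of upper density $\delta>0$. Then there is an
odd integer $k$ with $3\le k\ll\delta^{-1}\log(2/\delta)$ such that the
primes $p\in S$ with $p>k$ and $p\nmid B_{p-k}$ have positive upper
density. For these primes $p\nmid H(a,k-a;p-1)$ whenever $1\le a<k$.
\end{cor}

\begin{proof}
By Thm.~\ref{thm:bern} there is $K\ll\delta^{-1}\log(2/\delta)$ such that
the primes with $\eth_p>K$ have upper density less than $\delta$. So
$\eth_p$ takes some fixed value $k\le K$ on a subset of $S$ of positive
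upper density. The last statement follows from \eqref{equ:length2}.
\end{proof}

Let $\chi$ be the Teichm\"uller character modulo $p$, and let $k$ be odd
with $3\le k\le p-2$. Herbrand's theorem \cite[Thm.~6.17]{Was} says that
if $p\nmid B_{p-k}$, then the $\chi^k$-eigenspace of the $p$-part of the
class group of $\Q(e^{2\pi i/p})$ is trivial. Thm.~\ref{thm:bern}
therefore has the following consequence.

\begin{cor}
Let $K\ge3$. The primes $p\ge K+2$ for which this eigenspace is
non-trivial for every odd $k$ with $3\le k\le K$ have upper density
$O((\log K)/K)$.
\end{cor}

\subsection{Some open problems}
Our bounds tend to zero only as $W$ or $K$ grows. They do not show that
any single sum is non-zero for a set of primes of density one, and they
do not show that $\omega_p$ or $\eth_p$ is bounded for all $p$. A natural
next step is the following.

\begin{prob}
Is there a fixed $W$ such that the primes with $\omega_p>W$ have density
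zero?
\end{prob}

By Thm.~\ref{thm:allweights}, each prime admits a non-vanishing sum in
all weights beyond $2\lceil\log_2p\rceil^2$. One would like to remove the
dependence on $p$, as Thm.~\ref{thm:weight} does for the least weight.

\begin{prob}
Does the upper density of the primes dividing all sums of weight exactly
$W$ tend to zero as $W\to\infty$?
\end{prob}

\end{document}
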